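\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Construction of Singular Solutions]
{A Short Construction of Singular Solutions to the Yamabe Equation
with Prescribed Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Li that an approximate singular
solution of the Yamabe equation agrees with an exact solution up to the order of
its error. The linearized equation is solved by one absolutely convergent series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

This paper concerns positive solutions of the Yamabe equation
\begin{equation}\label{eq-Yamabe}
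\mathcal M(u):=\Delta u+\frac14n(n-2)u^{\frac{n+2}{n-2}}=0
\end{equation}
in a punctured ball in $\mathbb R^n$, $n\ge3$, that are singular at the center.
The equation says that the metric $u^{\frac4{n-2}}|dx|^2$ has scalar curvature
$n(n-1)$.

By a theorem of Caffarelli, Gidas, and Spruck \cite{CGS}, every such solution is
asymptotic to a radial solution $|x|^{-\frac{n-2}2}\psi(-\ln|x|)$, with $\psi$
positive and periodic. Korevaar, Mazzeo, Pacard, and Schoen \cite{KMPS} identified
the next term, and Han, X.~Li, and Y.~Li \cite{HLL} obtained expansions of all
orders. The exponents in these expansions are finite sums of the
{\it indicial roots} of $\psi$, whose definition is recalled in
Section \ref{sec-linearized}. These sums form the {\it index set} $\mathcal I$.

In the converse direction, Mazzeo and Pacard \cite{MP} constructed global solutions
with prescribed singular points. Adapting their techniques, Han and Y.~Li \cite{HL}
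proved that a local approximate solution can be corrected to an exact one, by a term
of the same order as its error. Du and Yang \cite{DY} extended this method to variable
scalar curvature. Recently, Han, Hung, and Wu \cite{HHW} parametrized all local
singular solutions by convergent expansions, through an analysis which rules out
small divisors.

Our purpose is to give a short proof of the theorem of Han and Li, in the following
form.

\begin{theorem}\label{thm-main}
Let $\psi$ be a positive periodic function for which
$|x|^{-\frac{n-2}2}\psi(-\ln|x|)$ solves \eqref{eq-Yamabe} in
$\mathbb R^n\setminus\{0\}$. Assume that $\mu>0$ is not an indicial root of $\psi$,
as is the case if $\mu\notin\mathcal I$. If $\widehat u\in C^2(B_1\setminus\{0\})$
satisfies, as $x\to0$,
\begin{equation}\label{eq-assumption-u}
|x|^{\frac{n-2}2}\widehat u(x)-\psi(-\ln|x|)\to0,\qquad
|x|^{\frac{n+2}2}\mathcal M(\widehat u)(x)=O(|x|^\mu),
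\end{equation}
then, for some $R\in(0,1)$ and $C>0$, the equation \eqref{eq-Yamabe} has a smooth
positive solution $u$ in $B_R\setminus\{0\}$ with
\begin{equation*}
|x|^{\frac{n-2}2}|u(x)-\widehat u(x)|\le C|x|^\mu
\quad\text{in }B_R\setminus\{0\}.
\end{equation*}
\end{theorem}

Theorem \ref{thm-main} contains \cite[Theorem 1.1]{HL}, where conditions on the
gradients are imposed in addition to \eqref{eq-assumption-u}. That theorem is
stated for $\mu>0$, while its proof, in the arXiv version, is carried out for
$\mu>1$. The argument below treats all $\mu>0$ together.

As in \cite{HL} and \cite{MP}, we find a right inverse of the linearized operator
and then apply the contraction mapping principle. The simplification lies in the
linear part. In \cite{HL}, the low spherical modes are handled by ordinary
differential equations. The high modes require a variational problem on finite
cylinders, a uniform estimate proved by rescaling and contradiction, a passage to
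the limit, and weighted Schauder estimates up to the boundary. We work instead on the
whole cylinder, with a weighted supremum norm, and rely on one observation. On
spherical harmonics of degree $k$, the linearized operator has a right inverse of
norm $O(k^{-2})$, and the multiplicity does not enter this bound if cross sections
are measured in $L^2$. Since $\sum k^{-2}<\infty$, these inverses can simply be
added. No boundary condition, compactness argument, or weighted H\"older space is
needed, and we quote only Floquet's theorem and interior elliptic regularity.

The individual tools are not new. The Floquet analysis of the linearized operator,
and its mapping theory in weighted spaces, were developed by Mazzeo, Pollack, and
Uhlenbeck \cite{MPU}. Separation of variables with $L^2$-bounds on cross sections,
followed by elliptic estimates, was used by Caffarelli, Hardt, and Simon \cite{CHS}
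on minimal cones, and in \cite{HLT} and \cite{HLL} to expand a given solution.
Weighted supremum norms without derivatives were used for a related singular problem
by Chan and DelaTorre \cite{CD}.

We construct the right inverse in Section \ref{sec-linearized} and prove
Theorem \ref{thm-main} in Section \ref{sec-approximate}.

\section{The Linearized Equation}\label{sec-linearized}

Put $t=-\ln|x|$, $\theta=x/|x|$, and $v(t,\theta)=|x|^{\frac{n-2}2}u(x)$. Then,
$|x|^{\frac{n+2}2}\mathcal M(u)=\mathcal N(v)$, where
\begin{equation*}
\mathcal N(v)=v_{tt}+\Delta_\theta v+F(v),\qquad
F(s)=\frac14n(n-2)s^{\frac{n+2}{n-2}}-\frac14(n-2)^2s\quad(s>0).
\end{equation*}
From now on, $\psi$ is a fixed positive periodic solution of $\psi''+F(\psi)=0$,
possibly constant. With $q=F'(\psi)$, the linearization of $\mathcal N$ at $\psi$ is
\begin{equation*}
Lw=w_{tt}+\Delta_\theta w+q(t)w.
\end{equation*}
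Let $\mathcal H_k$ be the space of spherical harmonics of degree $k\ge0$, so that
$L^2(\mathbb S^{n-1})$ is the orthogonal sum of the $\mathcal H_k$. For
$Y\in\mathcal H_k$ and $\eta=\eta(t)$, we have $L(\eta Y)=(L_k\eta)Y$, where
\begin{equation*}
L_k\eta=\eta''+(q-\lambda_k)\eta,\qquad\lambda_k=k(k+n-2).
\end{equation*}

In terms of $y=(\eta,\eta')^T$, the equation $L_k\eta=h$ reads
\begin{equation}\label{eq-system-y}
y'=\begin{pmatrix}0&1\\ \lambda_k-q&0\end{pmatrix}y
+\begin{pmatrix}0\\h\end{pmatrix}.
\end{equation}
By Floquet's theorem \cite[Chapter 3, Theorem 5.1]{CL}, the homogeneous system has a
fundamental matrix $P_k(t)e^{tJ_k}$, where $P_k$ is smooth, periodic, and invertible,
and $J_k$ is constant. Both may be complex, and after a change of basis $J_k$ is
upper triangular. The substitution $y=P_kz$ turns \eqref{eq-system-y} into
\begin{equation}\label{eq-system-z}
z'=J_kz+P_k^{-1}\begin{pmatrix}0\\h\end{pmatrix}.
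\end{equation}
Since the Wronskian is constant, the diagonal entries of $J_k$ have real parts
$\pm\rho_k$, for some $\rho_k\ge0$. The numbers $\rho_k$ are the exponential rates
of the solutions of $L_k\eta=0$, and are called the {\it indicial roots} of $\psi$.
(In \cite{HL}, the same numbers are listed with multiplicity.) The index set
$\mathcal I$ consists of the finite sums of the $\rho_k$, $k\ge1$, with repetitions
allowed.

Note that $\rho_0=0$, because $L_0\eta=0$ has a nonzero periodic solution. This
solution is $\psi'$ if $\psi$ is nonconstant, and $\cos(\sqrt{n-2}\,t)$ if $\psi$ is
constant, since then $q=n-2$. Hence, a positive number outside $\mathcal I$ is not an
indicial root.

We write $C_\mu(\mathbb R)$ and $C_\mu(\mathbb R\times\mathbb S^{n-1})$ for the
Banach spaces of continuous functions on $\mathbb R$ and on
$\mathbb R\times\mathbb S^{n-1}$, respectively, with finite norm
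\begin{equation*}
\|w\|_\mu=\sup e^{\mu t}|w|.
\end{equation*}
In this section, $C$ denotes positive constants which depend only on $n$, $\mu$,
and $\psi$.

\begin{lemma}\label{lemma-ODE}
Assume that $\mu>0$ is not an indicial root. Then, for each $k\ge0$, there is a
linear map $G_k:C_\mu(\mathbb R)\to C_\mu(\mathbb R)\cap C^2(\mathbb R)$ such that
\begin{equation*}
L_kG_kh=h,\qquad\|G_kh\|_\mu\le\frac{C}{1+k^2}\|h\|_\mu.
\end{equation*}
\end{lemma}

\begin{proof}
Set $m=\mu^2+\max|q|$. First, suppose $\lambda_k\ge2m$, and define
\begin{equation*}
Sh(t)=-\frac1{2\sqrt{\lambda_k}}\int_{\mathbb R}e^{-\sqrt{\lambda_k}|t-s|}h(s)\,ds.
\end{equation*}
Then, $Sh\in C^2(\mathbb R)$ and $(Sh)''-\lambda_kSh=h$, so that $L_kS=I+qS$. The
norm of $S$ on $C_\mu(\mathbb R)$ is at most
\begin{equation*}
\frac1{2\sqrt{\lambda_k}}
\Big(\frac1{\sqrt{\lambda_k}-\mu}+\frac1{\sqrt{\lambda_k}+\mu}\Big)
=\frac1{\lambda_k-\mu^2}.
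\end{equation*}
Hence, $\|qS\|<1$, and $G_k=S(I+qS)^{-1}$ is a right inverse of $L_k$ of norm at most
$1/(\lambda_k-m)\le2/k^2$.

Only finitely many $k$ remain, and for these any bounded right inverse will do. If
$\beta\in\mathbb C$ and $\gamma=\operatorname{Re}\beta+\mu\ne0$, the scalar equation
$\zeta'=\beta\zeta+g$ has the solution
\begin{equation*}
\zeta(t)=\int_a^te^{\beta(t-s)}g(s)\,ds,\qquad
a=\begin{cases}+\infty&\text{if }\gamma>0,\\-\infty&\text{if }\gamma<0,\end{cases}
\end{equation*}
and $\|\zeta\|_\mu\le\|g\|_\mu/|\gamma|$. Since $\mu\pm\rho_k\ne0$, we can apply this
formula to the second row of \eqref{eq-system-z} and then to the first. As $P_k$ and
$P_k^{-1}$ are bounded, we get a solution $y=P_kz$ of \eqref{eq-system-y}, linear in
$h$, with $\|y\|_\mu\le C\|h\|_\mu$. Let $G_kh$ be the real part of its first
component.
\end{proof}

To pass from $L^2$-bounds to pointwise bounds, we use the standard interior estimate
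\cite[Theorem 8.24]{GT}. If $f$ is continuous and
$w\in H^1_{\mathrm{loc}}(\mathbb R\times\mathbb S^{n-1})$ is a weak solution of
$Lw=f$, then $w$ is locally H\"older continuous and, with
$\Sigma_t=(t-1,t+1)\times\mathbb S^{n-1}$,
\begin{equation}\label{eq-interior}
\sup_{\mathbb S^{n-1}}|w(t,\cdot)|
\le C\big(\|w\|_{L^2(\Sigma_t)}+\|f\|_{L^\infty(\Sigma_t)}\big).
\end{equation}
The constant is independent of $t$, since the $\Sigma_t$ are translates of each other
and $q$ is bounded.

\begin{theorem}\label{thm-linear}
Assume that $\mu>0$ is not an indicial root. Then, there is a bounded linear operator
$G$ on $C_\mu(\mathbb R\times\mathbb S^{n-1})$ such that, for every $f$ in this
space, $w=Gf$ is a locally H\"older continuous weak solution of $Lw=f$.
\end{theorem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mathbb S^{n-1})$. For
each $k$, take an orthonormal basis $\{Y_j\}$ of $\mathcal H_k$ and set
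\begin{equation*}
f_k=\sum_j\langle f,Y_j\rangle Y_j,\qquad
w_k=\sum_j\big(G_k\langle f,Y_j\rangle\big)Y_j,
\end{equation*}
where $\langle f,Y_j\rangle$ is regarded as a function of $t$. Then, $w_k$ is $C^2$
and $Lw_k=f_k$. By linearity, $\langle w_k,Y\rangle=G_k\langle f,Y\rangle$ for
{\it every} unit vector $Y\in\mathcal H_k$. Moreover,
$\|\langle f,Y\rangle\|_\mu\le|\mathbb S^{n-1}|^{1/2}\|f\|_\mu$ by the
Cauchy--Schwarz inequality. Applying Lemma \ref{lemma-ODE} and taking the supremum
over such $Y$, we obtain
\begin{equation*}
\|w_k(t,\cdot)\|_{L^2(\mathbb S^{n-1})}\le\frac{C}{1+k^2}e^{-\mu t}\|f\|_\mu.
\end{equation*}
Therefore, the series $w=\sum_{k\ge0}w_k$ converges absolutely in each
$L^2(\Sigma_t)$, and
\begin{equation}\label{eq-L2}
\|w\|_{L^2(\Sigma_t)}\le Ce^{-\mu t}\|f\|_\mu.
\end{equation}
Also, $\sum_kLw_k=\sum_kf_k$ converges to $f$ in $L^2_{\mathrm{loc}}$. By the
Caccioppoli inequality, applied to differences of partial sums, $\sum_kw_k$ then
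converges in $H^1_{\mathrm{loc}}$. Thus, $w$ is a weak solution of $Lw=f$, and it
depends linearly on $f$. Finally, \eqref{eq-interior} and \eqref{eq-L2} give
$\|w\|_\mu\le C\|f\|_\mu$.
\end{proof}

\section{Correction of Approximate Solutions}\label{sec-approximate}

We now prove the cylindrical form of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-main-v}
Assume that $\mu>0$ is not an indicial root, and that
$\widehat v\in C^2((0,\infty)\times\mathbb S^{n-1})$ satisfies
$\widehat v-\psi\to0$ uniformly as $t\to\infty$ and, for some $A>0$,
\begin{equation}\label{eq-assumption-v}
|\mathcal N(\widehat v)|\le Ae^{-\mu t}\quad\text{for all large }t.
\end{equation}
Then, for some $t_1>0$ and $C>0$, the equation $\mathcal N(v)=0$ has a smooth
positive solution in $(t_1,\infty)\times\mathbb S^{n-1}$ with
$|v-\widehat v|\le Ce^{-\mu t}$.
\end{theorem}

\begin{proof}
{\it Step 1.} We set up a fixed point problem. Write
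\begin{equation}\label{eq-expansion}
\mathcal N(\widehat v+w)=Lw+\mathcal N(\widehat v)+Q(w),\qquad
Q(w)=F(\widehat v+w)-F(\widehat v)-F'(\psi)w.
\end{equation}
Let $K$ be the norm of the operator $G$ in Theorem \ref{thm-linear}. The range of
$\psi$ is compact in $(0,\infty)$, so there is a $\delta\in(0,\min\psi)$ such that
\begin{equation}\label{eq-delta}
|F'(s)-F'(\psi(t))|\le\frac1{2K}\quad\text{whenever }|s-\psi(t)|\le\delta.
\end{equation}
Choose $t_0>0$ so large that, for $t\ge t_0$, the bound \eqref{eq-assumption-v} holds
and
\begin{equation}\label{eq-t0}
|\widehat v-\psi|+2KAe^{-\mu t}\le\delta.
\end{equation}
Let $\chi:\mathbb R\to[0,1]$ be continuous, with $\chi(t)=0$ for $t\le t_0$ and
$\chi(t)=1$ for $t\ge t_1=t_0+1$. On the closed ball
$\mathcal X=\{w\in C_\mu(\mathbb R\times\mathbb S^{n-1}):\|w\|_\mu\le2KA\}$, define
\begin{equation*}
\mathcal T(w)=-G\big[\chi\mathcal N(\widehat v)+\chi Q(w)\big],
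\end{equation*}
where the function in brackets is understood to be zero for $t\le t_0$.

{\it Step 2.} We solve this problem. Take $w,\widetilde w\in\mathcal X$. By
\eqref{eq-t0}, both $\widehat v+w$ and $\widehat v+\widetilde w$ lie within $\delta$
of $\psi$ for $t\ge t_0$. The mean value theorem and \eqref{eq-delta} then give
$|Q(w)-Q(\widetilde w)|\le|w-\widetilde w|/(2K)$ for $t\ge t_0$. Hence,
\begin{equation*}
\|\mathcal T(w)-\mathcal T(\widetilde w)\|_\mu\le\frac12\|w-\widetilde w\|_\mu.
\end{equation*}
Since $\|\mathcal T(0)\|_\mu\le KA$, it follows that $\mathcal T$ is a contraction of
$\mathcal X$ into itself. Let $w$ be its fixed point, and set $v=\widehat v+w$ for
$t>t_1$. Then, $|v-\widehat v|\le2KAe^{-\mu t}$ and $v\ge\psi-\delta>0$. By
Theorem \ref{thm-linear} and \eqref{eq-expansion}, $v$ is a locally H\"older
continuous weak solution of $v_{tt}+\Delta_\theta v=-F(v)$. As $F$ is smooth on
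$(0,\infty)$, interior Schauder regularity shows that $v$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-assumption-u}, the function
$\widehat v(t,\theta)=|x|^{\frac{n-2}2}\widehat u(x)$ satisfies the hypotheses of
Theorem \ref{thm-main-v}. With $t_1$ and $v$ from that theorem, take $R=e^{-t_1}$ and
$u(x)=|x|^{-\frac{n-2}2}v(t,\theta)$.
\end{proof}

\begin{remark}
The proof in \cite{HL} also bounds derivatives of $w=v-\widehat v$, and these bounds
can be recovered afterwards. Indeed, for $t>t_1$,
\begin{equation*}
w_{tt}+\Delta_\theta w+cw=-\mathcal N(\widehat v),\qquad
c=\int_0^1F'(\widehat v+sw)\,ds.
\end{equation*}
Since $c$ is bounded, the interior gradient estimate gives $\nabla w=O(e^{-\mu t})$.
Under the gradient hypotheses of \cite{HL}, we have $\nabla\widehat v=O(1)$ and
$\nabla(\mathcal N(\widehat v))=O(e^{-\mu t})$. Then, $\nabla c=O(1)$, and the
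interior Schauder estimate gives $\|w\|_{C^{2,\alpha}(\Sigma_t)}=O(e^{-\mu t})$ as
$t\to\infty$, for each $\alpha\in(0,1)$.
\end{remark}

\end{document}
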